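# Approximate single crossing: an unbounded lower bound, and linear upper bounds for bounded signal spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

One item is sold to $n$ bidders whose interdependent values satisfy $c$-single crossing. Feldman (2026) gave a universally truthful $O(c\log n)$-approximation to welfare and asked whether the factor can depend on $c$ alone. We show that for universally truthful mechanisms it cannot. For every fixed $c>1$ they lose a factor $\Omega((c-1)\log\log n)$. No lower bound unbounded in $n$ was known, even for deterministic mechanisms.

We also improve the upper bounds when each bidder has at most $k$ signals. We give a deterministic $O((k-1)!\,c)$-approximation, which removes the dependence on $n$ from the $(n-1)c$ bound of Eden, Feldman, Fiat and Goldner. We also give a universally truthful $(2^k-1)c$-approximation. The best previous bound independent of $n$ was randomized and at least $c^{k-1}$.

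## 1. Introduction

### 1.1 The model

Bidder $i\in\{1,\dots,n\}$ has a private signal $s_i$ in a finite totally ordered set of size at most $k$. Her value $v_i(s)\ge0$ is a publicly known function of the whole profile $s$, nondecreasing in every coordinate. Write $\mathrm{OPT}(s)=\max_i v_i(s)$.

For $c\ge1$, the values are **$c$-single crossing** ($c$-SC) if, whenever $s'$ is obtained from $s$ by raising only $s_i$,
$$v_j(s')-v_j(s)\le c\,\bigl(v_i(s')-v_i(s)\bigr)\qquad\text{for all }j.$$

A deterministic mechanism gives the item to at most one bidder and charges payments. It is *truthful* if truthful reporting is an ex-post equilibrium. A *universally truthful* mechanism is a lottery, independent of the reports, over deterministic truthful mechanisms. It is an $\alpha$-approximation if the expected value of the winner is at least $\mathrm{OPT}(s)/\alpha$ at every profile.

### 1.2 Previous results

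Eden, Feldman, Fiat and Goldner [3] introduced $c$-SC. They gave a deterministic $(n-1)c$-approximation, a universally truthful $2c^{3/2}\sqrt n$-approximation, and a deterministic $c$-approximation when $n=2$ or $k=2$. They proved a randomized lower bound tending to $c$. They also gave a three-bidder example in which deterministic mechanisms cannot achieve $c$.

Feldman [4] improved the universally truthful bound to $2-1/c+c(H_n-H_2)$, where $H_n$ is the harmonic number. She also gave a universally truthful mechanism with factor
$$c^{k-1}+\sum_{j=0}^{k-3}c^j,$$
and a deterministic $c$-approximation under the additional assumption of submodularity over signals. She left open whether a randomized mechanism can guarantee a factor depending only on $c$. In her paper, truthfulness of a randomized mechanism means universal truthfulness unless stated otherwise.

### 1.3 New results

Our main theorem answers this question negatively for universally truthful mechanisms.

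**Theorem 1.** For every $c>1$ and integer $m\ge1$ there is a $c$-SC instance, with $n\le2^{2^{28m}}$ bidders and at most $n^2$ signals each, with the following property. Every universally truthful mechanism has, at some profile $s$ with $\mathrm{OPT}(s)>0$, expected welfare at most
$$\left(\frac1{1+(c-1)m}+2^{-2^{9m}}\right)\mathrm{OPT}(s).$$

We may add bidders who have one signal and value zero. So for every fixed $c>1$, the best factor achievable with $n$ bidders is at least
$$\left(\tfrac1{28}-o(1)\right)(c-1)\log_2\log_2 n .$$
At $c=1$ the optimum is attainable exactly. Thus an arbitrarily small violation of single crossing can cause an unbounded loss.

With bounded signal spaces, a factor linear in $c$ is achievable, even deterministically.

**Theorem 2.** For $c$-SC values with at most $k\ge2$ signals per bidder, there is a deterministic, truthful, individually rational mechanism with factor
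$$1+c\,(k-1)!\sum_{j=0}^{k-2}\frac1{j!}\;<\;1+e\,(k-1)!\,c .$$

**Theorem 3.** In the same setting there is a universally truthful, individually rational mechanism with factor $(2^k-1)c$.

For example, with three signals we obtain $4c+1$ deterministically. The previous bounds were $(n-1)c$ deterministically and $\min\{c^2+1,O(c\log n)\}$ with randomization. By the binary-signal lower bound of [3], the best factor valid for all $n$ is therefore $\Theta(c)$ for each fixed $k\ge2$, with or without randomization.

Two questions remain open. For unrestricted $k$, there is a gap between our $\log\log n$ and Feldman's $\log n$. Also, Theorem 1 does not cover mechanisms that are only truthful in expectation.

### 1.4 Idea of the lower bound

The bidders are the leaves of a tree. A hard profile encodes a knockout tournament in which bidders who advance further have *lower* signals. The champion receives one unit of value from each of $m$ disjoint groups of other bidders. Because the groups are disjoint, a first-round loser needs a value of only $1/(c-1)$ for $c$-SC to hold.

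To extend these values monotonically to all profiles, the signals of a group must identify the bidder it benefits, even if we know only lower bounds on those signals. We arrange this with checksums. Changing the outcome of one match, while preserving the checksums, gives two profiles at which a truthful mechanism cannot serve both match winners. Section 3 constructs checksums for which the resulting conflict graph has only very small independent sets. A mechanism can then rarely serve anyone but a first-round loser.

## 2. Standard facts

A deterministic allocation rule is *monotone* if a winner still wins after raising her own signal.

**(F1)** A monotone rule is truthful and individually rational if the winner pays her value at her lowest winning signal, with the other signals fixed [6, 3].

**(F2)** Suppose $i$ wins at $s$ in a deterministic truthful mechanism, $s'$ differs from $s$ only in coordinate $i$, and $v_i(s')>v_i(s)$. Then $i$ wins at $s'$. Indeed, adding the two incentive constraints gives $(v_i(s')-v_i(s))(x_i(s')-x_i(s))\ge0$, where $x_i$ indicates that $i$ wins.

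**(F3)** If $\alpha\ge c$, the inequality $\alpha v_i\ge\mathrm{OPT}$ is preserved when $s_i$ rises [3, Lemma 1]. This is immediate from $c$-SC.

We also use two probabilistic tools.

- *Hoeffding's inequality* [5]. The average of $b$ independent variables in $[-1,1]$ differs from its mean by at least $\eta$ with probability at most $2e^{-b\eta^2/2}$.
- *The Lovász local lemma* [1]. Suppose each of finitely many events has probability at most $q$ and is mutually independent of all but at most $D$ others. If $eq(D+1)\le1$, then with positive probability none occurs.

## 3. A sliding puzzle with a checksum

Fix integers $t\ge2^{10}$ and $1\le Q\le2^t$. Put
$$b=t^4,\qquad N=tb,\qquad B=N+1,\qquad p=tQ.$$

There are $B$ slots. A **pattern** $\sigma$ leaves one slot $w(\sigma)$ blank and colors the others with colors $1,\dots,t$, each used exactly $b$ times. To **slide** a nonblank slot $x$ is to transfer its color to the blank slot, making $x$ blank.

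A **configuration** $(\sigma,y)$ also assigns a number $y_x\in\{0,\dots,p-1\}$ to each nonblank slot. The **label** of $x$ is $(\sigma_x,y_x)$. Labels are ordered lexicographically.

Let $R$ be a function from patterns to $\{0,\dots,Q-1\}$, and let $\varphi\in\{1,\dots,Q\}^B$. Put
$$\rho(\sigma)=R(\sigma)+\varphi_{w(\sigma)}.$$
The **checksum** of a configuration is the integer $\sum_x y_x-\rho(\sigma)$.

The **move** at $x$ slides $x$, producing a pattern $\sigma'$, and gives the formerly blank slot the number
$$y_x+\rho(\sigma')-\rho(\sigma).$$
The other nonblank slots keep their labels. The move is **legal** if the new number lies in $\{0,\dots,p-1\}$. Legal moves preserve the checksum. A set of configurations is **independent** if no two of its members are related by a legal move.

**Lemma 4.** Let $(\sigma,y)$ and $(\sigma',y')$ have the same blank slot. Suppose each label of the first is at most the corresponding label of the second, and that for some numbers $f,f'$,
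$$\sum_xy_x-R(\sigma)-f=\sum_xy'_x-R(\sigma')-f'.$$
Then $f\le f'$. If $f=f'$, the configurations are equal.

*Proof.* We have $\sigma_x\le\sigma'_x$ for all nonblank $x$, and both patterns use the same multiset of colors. Hence $\sigma=\sigma'$, and so $y_x\le y'_x$ for all $x$. Finally, $f'-f=\sum_x(y'_x-y_x)$. ∎

**Lemma 5.** There is a choice of $R$ such that, for every $\varphi$, every independent set contains at most a $2t^{-1/8}$ fraction of all configurations.

The term $R$ is needed. Without it, moves merely permute the numbers $y_x+\varphi_x$ and the blank. When these numbers are distinct, the parity of the permutation makes the move graph bipartite. We use a random $R$ to remove large negative eigenvalues, in the spirit of random lifts [2]. We then apply the argument behind Hoffman's ratio bound.

*Proof.* For $\theta\in\mathbb Z_p$, write $\chi(\theta)=\exp(2\pi\sqrt{-1}\,\theta/p)$, and let $|\theta|_p$ be the distance from $\theta$ to the nearest multiple of $p$.

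**Step 1: choosing $R$.** Take a pattern $\sigma$, three distinct slots $x_1,x_2,x_3$ of one color $\kappa$, and a color $\kappa'\ne\kappa$. For a slot $x$ of color $\kappa'$, let $\sigma^{x,r}$ be obtained by sliding $x$ and then $x_r$. These $3b$ patterns are distinct: the blank identifies $r$, and $x$ is the only slot that has lost color $\kappa'$.

We claim that $R$ can be chosen so that, for all such data and all $\theta\in\mathbb Z_p^3$ with $|\theta_1|_p>t^2$,
$$\left|\frac1b\sum_{x:\ \sigma_x=\kappa'}\chi\Bigl(\sum_{r=1}^3\theta_rR(\sigma^{x,r})\Bigr)\right|\le\frac1t. \tag{1}$$

Choose the values of $R$ independently and uniformly. The $b$ summands in (1) are independent. By summing a geometric series, the mean of each has modulus at most
$$\frac1{Q\,|\sin(\pi\theta_1/p)|}\le\frac p{2Q|\theta_1|_p}\le\frac1{2t}.$$
Hoeffding's inequality, applied to the real and imaginary parts, shows that (1) fails with probability at most $4e^{-b/(16t^2)}=4e^{-t^2/16}$.

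For each $(\sigma,x_1,x_2,x_3,\kappa')$, consider the event that (1) fails for some admissible $\theta$. It has probability at most $4p^3e^{-t^2/16}$, and it depends only on patterns within two slides of $\sigma$. There are at most $B^4$ patterns within four slides of $\sigma$, and at most $B^4$ events per pattern. Since $p\le t2^t$, $B\le t^6$ and $t\ge2^{10}$,
$$4e\,p^3e^{-t^2/16}B^8\le1.$$
The local lemma gives the required $R$. Fix it, and fix any $\varphi$.

**Step 2: operators.** Take $N$ distinguishable tokens, $b$ of each color. A *placement* $\pi$ puts them in distinct slots. It determines a pattern, and hence a number $\rho(\pi)$. Let $\pi^a$ be the placement obtained by moving token $a$ to the blank slot.

Consider pairs $(\pi,y)$, where $y\in\mathbb Z_p^N$ is now indexed by tokens. A uniformly random pair determines a uniformly random configuration. On complex functions of these pairs, with the inner product of the uniform probability measure, define
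$$(U_ag)(\pi,y)=g\bigl(\pi^a,\ y+(\rho(\pi^a)-\rho(\pi))\mathbf e_a\bigr),\qquad P=\frac1N\sum_aU_a,$$
where $\mathbf e_a$ is the $a$th unit vector. Each $U_a$ comes from an involution, so it is self-adjoint and unitary.

We will show that every $g$ depending only on the configuration satisfies
$$\langle Pg,g\rangle\ge-\lambda\|g\|^2,\qquad\text{where }\lambda=\frac1t+\left(\frac1t+\Bigl(\frac5t\Bigr)^{1/4}\right)^{1/2}. \tag{2}$$

Expand $g(\pi,y)=\sum_{\xi\in\mathbb Z_p^N}g_\xi(\pi)\chi(\xi\cdot y)$. The frequency spaces are orthogonal, and each $U_a$ preserves them. So it suffices to prove (2) for each component.

Fix $\xi$. On functions $F$ of the placement, $U_a$ acts by
$$(U_aF)(\pi)=\chi\bigl(\xi_a(\rho(\pi^a)-\rho(\pi))\bigr)F(\pi^a).$$
The *type* of token $a$ is the pair consisting of its color and $\xi_a$. Since $g$ depends only on the configuration, $g_\xi$ is unchanged when two tokens of the same type exchange places. Call a type *heavy* if it has at least $t$ tokens, and *light* otherwise.

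**Step 3: heavy types.** Let $C$ be the set of tokens of one type, and put $F=g_\xi$. For distinct $a,a'\in C$, moving $a,a',a$ in turn exchanges the two tokens and restores the pattern. The phases telescope to $1$. Hence $U_aU_{a'}U_aF=F$, which gives
$$\langle U_aF,U_{a'}F\rangle=\langle U_aF,F\rangle.$$
With $X=\sum_{a\in C}\langle U_aF,F\rangle$, we obtain
$$0\le\Bigl\|F+\sum_{a\in C}U_aF\Bigr\|^2=(|C|+1)\bigl(\|F\|^2+X\bigr).$$
Thus $X\ge-\|F\|^2$. There are at most $N/t$ heavy types, so together they contribute at least $-\|F\|^2/t$ to $\langle PF,F\rangle$.

**Step 4: light types.** Let $L_\kappa$ be the set of tokens of color $\kappa$ with a light type, and put
$$P_\kappa=\frac1b\sum_{a\in L_\kappa}U_a.$$
Each $P_\kappa$ is a self-adjoint contraction. The light part of $P$ is $\frac1t\sum_\kappa P_\kappa$, and we bound its operator norm.

Fix $\kappa\ne\kappa'$ and any function $F$ of the placement. Let $a_0$ range over *all* tokens of color $\kappa'$. By convexity, and by adding nonnegative terms for $a_0\notin L_{\kappa'}$,
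$$\|P_\kappa^2P_{\kappa'}F\|^2\le\frac1{b^2}\sum_{a_1\in L_\kappa}\sum_{a_0}\|P_\kappa U_{a_1}U_{a_0}F\|^2=\frac1{b^3}\sum_{a_1,a_2,a_3\in L_\kappa}\langle W_{a_1a_2a_3}F,F\rangle, \tag{3}$$
where
$$W_{a_1a_2a_3}=\frac1b\sum_{a_0}U_{a_0}U_{a_1}U_{a_2}U_{a_3}U_{a_1}U_{a_0}.$$

Suppose $a_1,a_2,a_3$ are distinct and $|\xi_{a_1}-\xi_{a_2}|_p>t^2$. Start from a placement with pattern $\sigma$, in which $a_0,a_1,a_2,a_3$ occupy $x,x_1,x_2,x_3$. Move $a_0,a_1,a_2,a_3,a_1,a_0$ in turn. The net effect is a cyclic permutation of $a_1,a_2,a_3$ that does not depend on $a_0$. The patterns visited are
$$\sigma,\quad\sigma^x,\quad\sigma^{x,1},\quad\sigma^{x,2},\quad\sigma^{x,3},\quad\sigma^x,\quad\sigma,$$
where $\sigma^x$ is obtained from $\sigma$ by sliding $x$. The total phase is therefore
$$\chi\Bigl((\xi_{a_1}-\xi_{a_2})\rho(\sigma^{x,1})+(\xi_{a_2}-\xi_{a_3})\rho(\sigma^{x,2})+(\xi_{a_3}-\xi_{a_1})\rho(\sigma^{x,3})\Bigr).$$

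Here $\rho(\sigma^{x,r})=R(\sigma^{x,r})+\varphi_{x_r}$, and $\varphi_{x_r}$ does not depend on $x$. By (1), the average of the phase over $a_0$ has modulus at most $1/t$. So $W_{a_1a_2a_3}$ is a permutation operator times a multiplier of modulus at most $1/t$, and its norm is at most $1/t$.

We count the remaining triples. For a given $a_1$, at most $(2t^2+1)t\le3b/t$ tokens $a_2\in L_\kappa$ satisfy $|\xi_{a_1}-\xi_{a_2}|_p\le t^2$. This includes $a_2=a_1$. At most $2b^2\le b^3/t$ triples have $a_3\in\{a_1,a_2\}$. So at most $4b^3/t$ triples remain, and each has $\|W_{a_1a_2a_3}\|\le1$.

Now (3) gives $\|P_\kappa^2P_{\kappa'}\|^2\le5/t$. Consequently
$$\|P_\kappa P_{\kappa'}\|^2=\|P_{\kappa'}P_\kappa^2P_{\kappa'}\|\le(5/t)^{1/2},$$
and
$$\Bigl\|\frac1t\sum_\kappa P_\kappa\Bigr\|^2=\Bigl\|\frac1{t^2}\sum_{\kappa,\kappa'}P_\kappa P_{\kappa'}\Bigr\|\le\frac1t+\Bigl(\frac5t\Bigr)^{1/4}.$$
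Together with Step 3, this proves (2).

**Step 5: independent sets.** Let $f$ be the indicator of an independent set of density $\delta$, viewed as a function of $(\pi,y)$. A move changes a number by less than $2Q$, so a random move is illegal with probability at most $2Q/p=2/t$. Only illegal moves contribute to $\langle Pf,f\rangle$. Since $P$ is self-adjoint and fixes constants, applying (2) to $f-\delta$ gives
$$\delta^2-\lambda\delta\le\langle Pf,f\rangle\le2/t.$$
Hence $\delta\le\lambda+\sqrt{2/t}\le2t^{-1/8}$, using $t\ge2^{10}$. ∎

## 4. Proof of Theorem 1

### 4.1 The tree and its profiles

Put $K=2m$ and $t_d=2^{128^{K+d}}$ for $0\le d\le K$. Take a rooted tree of depth $K$ in which every node at depth $d<K$ has $t_d^5+1$ children. The number $n_d$ of nodes at depth $d$ satisfies
$$n_d\le\prod_{j<d}t_j^6\le t_d^{6/127}\le t_d^{1/16}. \tag{4}$$
The bidders are the leaves, numbered $1,\dots,n$. In particular, $n\le t_K=2^{2^{28m}}$.

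At each node of depth $d<K$ we place the puzzle of Section 3 with $t=t_d$ and $Q=n$. Its slots are the children of the node. These parameters are allowed because
$$\log_2n\le128^{2K}=(\log_2t_0)^2\le t_0.$$
Let $R_d$ be the function given by Lemma 5.

A **state** $\omega$ specifies a configuration at every internal node. Let $\Omega$ be the set of all states.

The **representative** $r_\omega(u)$ of a node $u$ is the leaf reached from $u$ by repeatedly passing to the blank child. A node is **exposed** if it is the root or a nonblank child. Every leaf represents exactly one exposed node, which may be the leaf itself.

A state determines a signal profile $h(\omega)$:

- The representative of the root has signal $(0,0,0)$.
- The representative of any other exposed node $u$ has signal $(\operatorname{depth}(u),\ \text{label of }u)$, using the label of $u$ in its parent's configuration.

Each bidder's signal space is the set of all such triples, ordered lexicographically. Its size is at most $1+n\sum_{d<K}t_d^2\le n^2$.

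For a leaf $\ell$, define
$$f_d(\ell)=\begin{cases}\ell&d\text{ even},\\ n+1-\ell&d\text{ odd}.\end{cases}$$
At an internal node $u$ of depth $d$ with configuration $(\sigma,y)$, define the checksum
$$z_u(\omega)=\sum_xy_x-R_d(\sigma)-f_d(r_\omega(u)).$$
Partition $\Omega$ into nonempty classes $\Omega_z$ according to the vector $z$ of all checksums. We will build one instance for each class and show that one of these instances is hard.

### 4.2 Rigidity

Throughout this subsection, $\omega,\omega'$ belong to the same class, and $h=h(\omega)$, $h'=h(\omega')$.

**Lemma 6.** Suppose $u$ is exposed in $\omega$, and $h\le h'$ on the leaves of its subtree. Then $u$ is exposed in $\omega'$, and the two states agree at every internal node of that subtree. If $u$ is not the root, its label in $\omega$ is at most its label in $\omega'$.

*Proof.* We use induction on the height of $u$. Every leaf in the subtree has first signal coordinate at least $\operatorname{depth}(u)$ in $h$, and hence also in $h'$. So none of these leaves represents a strict ancestor of $u$ in $\omega'$. Thus $u$ is exposed in $\omega'$.

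Let $\ell=r_\omega(u)$, and consider the path from $u$ to $\ell$. Every child hanging off this path is exposed in $\omega$. By induction, it is exposed in $\omega'$, the states agree in its subtree, and its label does not decrease from $\omega$ to $\omega'$.

The same path therefore follows blank children in $\omega'$, and every node on it is represented by $\ell$ in both states. Lemma 4, with $f=f'$, shows that the configurations along the path agree. The last assertion follows from $h_\ell\le h'_\ell$. ∎

Call an internal node **even** if its depth is even. For an even node $u$, let $u_1$ be its blank child, and let $u_2$ be the blank child of $u_1$. The **ring** $G_\omega(u)$ is the set of leaves in the subtree of $u$ but not in the subtree of $u_2$.

Two facts follow directly from this definition. The rings of distinct even nodes with the same representative are disjoint. Also, the representative of the root belongs to no ring.

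**Lemma 7.** If $u$ is even and $h\le h'$ on $G_\omega(u)$, then
$$G_{\omega'}(u)=G_\omega(u),\qquad r_{\omega'}(u)=r_\omega(u),\qquad h'=h\ \text{ on }G_\omega(u).$$

*Proof.* Apply Lemma 6 to all children of $u$ and of $u_1$ that are nonblank in $\omega$. They are nonblank in $\omega'$, the states agree in their subtrees, and their labels do not decrease. In particular, $u_1$, $u_2$ and the ring are the same in both states.

Let $\ell=r_\omega(u)=r_\omega(u_1)$ and $\ell'=r_{\omega'}(u)=r_{\omega'}(u_1)$. Lemma 4 at $u$ gives $\ell\le\ell'$. At $u_1$ it gives $n+1-\ell\le n+1-\ell'$. Thus $\ell=\ell'$. By the equality case of Lemma 4, the configurations at $u$ and $u_1$ agree. Hence all signals in the ring agree. ∎

### 4.3 The valuations

Fix a class $\Omega_z$, and put
$$\beta=\frac1{c-1},\qquad V=m+\beta,\qquad\Lambda=\frac{cV}{c-1}.$$

Call a profile $s$ **low** if $s\le h(\omega)$ for some $\omega\in\Omega_z$. Given such an $\omega$, call an even node $u$ **intact** at $s$ if $s=h(\omega)$ on $G_\omega(u)$.

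The intact nodes, their rings and their representatives do not depend on the choice of $\omega$. Indeed, suppose $u$ is intact with respect to $\omega$, and $s\le h(\omega')$ with $\omega'\in\Omega_z$. Then $h(\omega)=s\le h(\omega')$ on $G_\omega(u)$, so Lemma 7 applies.

Give the root weight $\gamma_u=1+\beta$, and every other even node weight $\gamma_u=1$. For a low profile, define
$$v_\ell(s)=\sum_{\substack{u\text{ intact}\\ r_\omega(u)=\ell}}\gamma_u\;+\;\beta\cdot\mathbf 1[\ell\text{ lies in the ring of some intact node}]. \tag{5}$$
For every other profile, put $v_\ell(s)=\Lambda$ for all $\ell$. Call this instance $\mathcal I_z$.

At $h(\omega)$, all even nodes are intact. The representative of the root has value $V$, and every other bidder has value at most $m-1+\beta$. An exposed leaf represents no internal node, so its value is at most $\beta$. By (5), all values at low profiles lie in $[0,V]$.

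**Lemma 8.** The valuations of $\mathcal I_z$ are nondecreasing and $c$-SC.

*Proof.* Let $s'$ be obtained from $s$ by strictly raising $s_i$. There are three cases.

If $s$ is not low, neither is $s'$, and no value changes.

If $s$ is low and $s'$ is not, every value increases by between $\Lambda-V$ and $\Lambda$. This suffices because $\Lambda=c(\Lambda-V)$.

If both are low, evaluate both using a single $\omega\in\Omega_z$ with $s'\le h(\omega)$. Intact nodes stay intact, so no value decreases. If no node becomes intact, no value changes.

Otherwise, $i$ lies in the ring of every newly intact node. At $s$ she lies in no intact ring, because $s_i<s'_i\le h_i(\omega)$. Her own value therefore increases by at least $\beta$.

Any bidder $\ell$ represents at most one newly intact node, since rings with the same representative are disjoint. If $\ell$ represents the root, the indicator in (5) stays zero and the sum increases by at most $1+\beta$. Otherwise, the sum increases by at most $1$ and the indicator term by at most $\beta$. In either case $v_\ell$ increases by at most $1+\beta=c\beta$. ∎

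### 4.4 Conflicts

Let $u$ be an internal node of depth $d$. Fix the configurations at all other nodes in such a way that $u$ is exposed. The representatives of the children of $u$ are then fixed. Use the puzzle at $u$ with
$$\varphi_x=f_d(\text{representative of child }x).$$
Its checksum is exactly $z_u$.

**Lemma 9.** Suppose $\omega'$ is obtained from $\omega$ by a legal move at the exposed node $u$. Then both states lie in the same class $\Omega_z$. No deterministic truthful mechanism for $\mathcal I_z$ serves both $r_\omega(u)$ at $h(\omega)$ and $r_{\omega'}(u)$ at $h(\omega')$.

*Proof.* The move preserves $z_u$. Since $u$ is exposed, no other node changes its representative. So all other checksums are preserved too.

Let $i=r_\omega(u)$ and $j=r_{\omega'}(u)$. The first signal coordinate of $i$ rises from $d$ to $d+1$, and that of $j$ falls from $d+1$ to $d$. No other bidder's signal changes. Thus the coordinatewise maximum
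$$a=h(\omega)\vee h(\omega')$$
is obtained from $h(\omega)$ by raising only $i$'s signal, and from $h(\omega')$ by raising only $j$'s signal.

The profile $a$ is not low. Otherwise $h(\omega)\le a\le h(\omega'')$ for some $\omega''\in\Omega_z$. Lemma 6 at the root would give $\omega''=\omega$, contradicting $a\ne h(\omega)$.

Hence $v_i(a)=v_j(a)=\Lambda>V$. By (F2), a mechanism serving $i$ at $h(\omega)$ and $j$ at $h(\omega')$ would have to serve both at $a$. ∎

### 4.5 Averaging

Say that a mechanism for $\mathcal I_z$ *succeeds* at $\omega\in\Omega_z$ if, at $h(\omega)$, it serves the representative of an exposed internal node. For each $z$, choose a deterministic truthful mechanism $M_z$ that succeeds at as many states of $\Omega_z$ as possible.

For an internal node $u$ of depth $d$, let $E_u\subseteq\Omega$ be the set of states in which $u$ is exposed and $M_{z(\omega)}$ serves $r_\omega(u)$ at $h(\omega)$. Fix the configurations at all nodes other than $u$. By Lemma 9, the configurations at $u$ that give a state in $E_u$ form an independent set. So by Lemma 5,
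$$|E_u|\le2t_d^{-1/8}|\Omega|.$$

By (4), the fraction of states at which $M_{z(\omega)}$ succeeds is at most
$$\sum_{d<K}2n_dt_d^{-1/8}\le2\sum_{d<K}t_d^{-1/16}\le4t_0^{-1/16}=2^{2-2^{14m-4}}\le2^{-2^{9m}}=:\varepsilon.$$

Hence some class $\Omega_z$ has success fraction at most $\varepsilon$. By the choice of $M_z$, this bound holds for *every* deterministic truthful mechanism for $\mathcal I_z$.

A mechanism that does not succeed serves an exposed leaf or nobody, and obtains welfare at most $\beta$. The average welfare of any deterministic truthful mechanism over $\omega\in\Omega_z$ is therefore at most $\beta+\varepsilon V$. The same holds for every lottery over such mechanisms. The optimum is $V$ at each of these profiles, and
$$\frac\beta V=\frac1{1+(c-1)m}.$$
This proves Theorem 1. ∎

## 5. Bounded signal spaces

Identify each signal space with an initial segment of $\{0,\dots,k-1\}$.

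### 5.1 Two tools

A *selection* names at most one bidder at each profile. It has a *crossing* if it selects $i$ at $s$ and $j\ne i$ at $s'$, where $s'$ is obtained from $s$ by strictly raising $s_i$ and strictly lowering $s_j$. The next lemma is the propagation method of [3].

**Lemma 10.** Given a selection without crossings, the following rule is well defined and monotone. At $s$, serve bidder $i$ if she is selected at $(r,s_{-i})$ for some $r<s_i$. If there is no such bidder, serve the bidder selected at $s$, if any.

*Proof.* Two different bidders satisfying the first condition would give a crossing. A winner is selected at her current signal or at a lower one, so she satisfies the first condition at every higher signal. ∎

To pay the factor $c$ only once, we track how much a bidder influences the values. Define
$$I_i(s)=\max_q\bigl[v_q(s)-v_q(0,s_{-i})\bigr],\qquad J_i(s)=\max_{r\le s}I_i(r).$$
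The function $I_i$ is nondecreasing in $s_i$, and $J_i$ is nondecreasing in every coordinate. By $c$-SC and monotonicity,
$$0\le I_i(s)\le J_i(s)\le c\,v_i(s). \tag{6}$$

**Lemma 11.** Let $s'$ be obtained from $s$ by lowering $s_j$, and put $\Delta=\max_q[v_q(s)-v_q(s')]$. Then $\Delta\le I_j(s)$, and for every $i\ne j$,
$$v_i(s)\le v_i(s')+\Delta,\qquad I_i(s)\le I_i(s')+\Delta,\qquad J_i(s)\le J_i(s')+J_j(s).$$

*Proof.* The bounds on $\Delta$ and $v_i$ are immediate. For every $q$, monotonicity gives
$$v_q(s)-v_q(0,s_{-i})\le v_q(s')+\Delta-v_q(0,s'_{-i}),$$
which proves the bound on $I_i$.

For any $r\le s$, we have $(0,r_{-j})\le s'$. Applying the bound just proved to $r$ and $(0,r_{-j})$ gives
$$I_i(r)\le I_i(0,r_{-j})+I_j(r)\le J_i(s')+J_j(s).$$
Now maximize over $r$. ∎

### 5.2 Proof of Theorem 2

Define $A_0=1$ and $A_r=1+rA_{r-1}$, so that $A_r=r!\sum_{j=0}^r1/j!$. The claimed factor is
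$$\alpha=1+c(k-1)A_{k-2}\ge c.$$
Call $i$ *good* at $s$ if $\alpha v_i(s)\ge\mathrm{OPT}(s)$.

For an integer $0\le\tau\le s_i$, call $i$ **$\tau$-robust** at $s$ if she is good at every profile obtained as follows: choose at most $k-1-s_i$ other bidders whose signals exceed $\tau$, and lower their signals arbitrarily. In particular, she must be good at $s$.

**The selection.** Find the least $\tau$ for which some bidder is $\tau$-robust. Among the $\tau$-robust bidders, select one with the highest signal, breaking ties by index.

**Someone is always selected.** This is clear if $\mathrm{OPT}(s)=0$. Otherwise put $x=\mathrm{OPT}(s)/\alpha$, and suppose that no bidder $i$ is $s_i$-robust.

Then each $i$ has a set $D_i$ of at most $k-1-s_i$ bidders, all with signals above $s_i$, whose signals can be lowered to reach a profile $r^i$ with
$$v_i(r^i)<\mathrm{OPT}(r^i)/\alpha\le x.$$
Lower these signals one at a time. Lemma 11, the monotonicity of the $J_j$, and (6) give
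$$J_i(s)<cx+\sum_{j\in D_i}J_j(s).$$
Downward induction on $s_i$ yields $J_i(s)<cxA_{k-1-s_i}$.

Now let $i$ have the highest value at $s$. Every member of $D_i$ has a positive signal, so Lemma 11 gives
$$\mathrm{OPT}(s)\le v_i(r^i)+\sum_{j\in D_i}J_j(s)<x+(k-1)cxA_{k-2}=\alpha x.$$
This is a contradiction.

**There are no crossings.** We first prove the following property.

> Suppose $i$ is $\tau$-robust at $s$, and $j\ne i$ has $s_j>\tau$. If $s'$ is obtained by strictly raising $s_i$ and lowering $s_j$, then $i$ is $\tau$-robust at $s'$.

Take any profile tested in the definition of $\tau$-robustness at $s'$, and reset its $i$th coordinate to $s_i$. The result is obtained from $s$ by lowering at most
$$1+(k-1-s'_i)\le k-1-s_i$$
other signals, all of which exceed $\tau$ at $s$. So $i$ is good there. By (F3), she is good at the tested profile. This proves the property.

Suppose there is a crossing, with $i$ selected at $s$ using $\tau$, and $j$ selected at $s'$ using $\tau'$. By symmetry assume $\tau\le\tau'$.

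Since $s_j>s'_j\ge\tau'\ge\tau$, bidder $i$ is $\tau$-robust at $s'$. The selection at $s'$ then forces $\tau'=\tau$ and $s'_j\ge s'_i$. Since $s'_i>s_i\ge\tau$, bidder $j$ is likewise $\tau$-robust at $s$, so $s_i\ge s_j$. Altogether,
$$s_i\ge s_j>s'_j\ge s'_i>s_i,$$
which is impossible.

Apply Lemma 10. The resulting rule is monotone and always has a winner. The winner is good at the profile where she was selected, and hence at the actual profile by (F3). The payments of (F1) complete the proof. ∎

### 5.3 Proof of Theorem 3

As in Feldman's bounded-signal mechanism [4], we draw a signal level in advance. The new ingredient is to compare bidders by the score
$$\mu_i(s)=\max\{v_i(s),I_i(s)\}.$$
It is nondecreasing in $s_i$, and $v_i\le\mu_i\le cv_i$. In the setting of Lemma 11,
$$\mu_i(s)\le\mu_i(s')+\Delta,\qquad\Delta\le\min\bigl\{\mu_j(s),\ c\,(v_j(s)-v_j(s'))\bigr\}. \tag{7}$$

Let $T_\tau(s)=\max\{\mu_i(s):s_i\ge\tau\}$, where an empty maximum is zero. For $0\le\tau<k$, define **selection $\tau$** as follows. If $T_\tau(s)>2T_{\tau+1}(s)$, select the least-index bidder with $s_i\ge\tau$ and $\mu_i(s)=T_\tau(s)$. Otherwise select nobody. A selected bidder has signal exactly $\tau$.

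**There are no crossings.** Suppose that $i$ at $s$ and $j$ at $s'$ form a crossing. Then $s_j>\tau$ and $s'_i>\tau$. By (7) and the monotonicity of $\mu_i$ in her own signal,
$$\mu_i(s)\le\mu_i(s')+\mu_j(s)<\tfrac12\bigl(\mu_j(s')+\mu_i(s)\bigr).$$
Thus $\mu_i(s)<\mu_j(s')$. The symmetric argument gives the reverse strict inequality, a contradiction.

Let rule $\tau$ be the monotone rule obtained from selection $\tau$ by Lemma 10.

**The winner's value.** Suppose rule $\tau$ serves $i$ at $s$. Then $i$ was selected at $r=(\tau,s_{-i})\le s$. For every $\ell\ne i$ with $s_\ell\ge\tau$, we have $\mu_\ell(r)\le\mu_i(r)\le cv_i(r)$. So (7) gives
$$\mu_\ell(s)\le\mu_\ell(r)+c\bigl(v_i(s)-v_i(r)\bigr)\le cv_i(s).$$
Also $\mu_i(s)\le cv_i(s)$. Hence $v_i(s)\ge T_\tau(s)/c$.

**The lottery.** Run rule $\tau$ with probability $2^\tau/(2^k-1)$, using the payments of (F1). This mechanism is universally truthful and individually rational.

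Suppose $\mathrm{OPT}(s)>0$. Since $T_0(s)\ge\mathrm{OPT}(s)$ and $T_k(s)=0$, there is a least $\tau$ with $T_\tau(s)>2T_{\tau+1}(s)$. For this $\tau$, the rule has a winner and $T_\tau(s)\ge2^{-\tau}\mathrm{OPT}(s)$. The expected welfare is therefore at least
$$\frac{2^\tau}{2^k-1}\cdot\frac{2^{-\tau}\,\mathrm{OPT}(s)}c=\frac{\mathrm{OPT}(s)}{(2^k-1)c}.$$
This proves Theorem 3. ∎

The functions $J_i$ appear only in the analysis. The mechanism of Theorem 2 can be evaluated with $(nk)^{O(k)}$ value queries, and that of Theorem 3 with a number of queries polynomial in $n$ and $k$.
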